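\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\begin{center}
{\bf WAVE-FUNCTION-INDEPENDENT BOUNDS ON THE TENSOR ANALYZING POWER
IN FRAGMENTATION OF DEUTERONS TO CUMULATIVE PIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 5mm

\begin{abstract}
Cumulative pion production by tensor polarized deuterons is studied in
the impulse approximation for an arbitrary deuteron wave function, with
any non-nucleon admixture to its waves. It is shown that the pion
$T_{20}$ is a combination of the values of $T_{20}$ for $Dp\to pX$ with
non-negative coefficients. For cumulative numbers $x_{\cal C}\ge5/4$
this follows from kinematics alone, at any energy. For a monotonic
elementary spectrum it holds at all $x_{\cal C}\ge1$, with a sharp lower
bound on the sum of the coefficients. Similar bounds are obtained at
nonzero pion angles. The observed range $0<T_{20}<0.2$ can be reproduced
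at large $x_{\cal C}$ without changing the momentum distribution.
However, under stated conditions on the elementary spectrum and on
internal momenta above 1~GeV/$c$, no admixture gives both the positive
pion $T_{20}$ and the negative proton $T_{20}$ seen in experiment.
\end{abstract}
\vskip 10mm

Let us consider the reaction $Dp\to\pi X$ in the spectator mechanism.
The four-momenta of the deuteron, the target proton, the pion and the
spectator nucleon are $D$, $p$, $\pi$ and $p'$. The binding energy is
neglected, so the deuteron mass is $M=2m$. The $z$ axis is along the
beam and the $y$ axis is normal to the production plane. For a deuteron
with polarization vector $\bm e$ the invariant pion spectrum is
\begin{equation}
\rho(\bm e)=\int d^3\kappa\,K(\bm\kappa)
\Bigl[N_0\,|\bm e\cdot\hat{\bm\kappa}|^2
+N_1\bigl(1-|\bm e\cdot\hat{\bm\kappa}|^2\bigr)\Bigr].
\label{rho}
\end{equation}
Here $N_0(\kappa)\ge0$ and $N_1(\kappa)\ge0$ are the momentum
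distributions for deuteron spin projections $0$ and $\pm1$ on the
internal momentum $\bm\kappa$. The spin-independent kernel $K\ge0$ is
the spectrum of $pN\to\pi X$ multiplied by all flux and kinematic
factors.

The vector $\bm\kappa$ is the spectator momentum in one of two frames.
In the covariant approach \cite{ill02} this is the deuteron rest frame,
and $\bm\kappa=\bm q$. In the light-front approach \cite{fs81,cw26} it is
the rest frame of the on-shell nucleon pair, and $\bm\kappa=\bm k$.
We treat both cases and write $E=\sqrt{m^2+\kappa^2}$.

With $\Phi^{(u)}=(N_0+2N_1)/3$ and $\Phi^{(t)}=2(N_0-N_1)/3$,
Eq.~(\ref{rho}) gives the impulse approximation formulas of
\cite{ill01}. For a deuteron wave function (DWF) with ${\cal S}$- and
${\cal D}$-waves $U$ and $W$, one has $N_0=(U+\sqrt2W)^2$ and
$N_1=(U-W/\sqrt2)^2$. If $\rho$ is the unpolarized spectrum, the
analyzing power $A_{YY}=1-\rho(\hat{\bm y})/\rho$ equals
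\begin{equation}
A^\pi_{YY}=-\frac1{\sqrt2}\,\bigl\langle\gamma\,T^p_{20}\bigr\rangle,
\qquad
\gamma=1-\frac{3\kappa_y^2}{\kappa^2},
\qquad
T^p_{20}(\kappa)=-\frac{\Phi^{(t)}}{\sqrt2\,\Phi^{(u)}},
\label{avg}
\end{equation}
where the average has the weight $K\Phi^{(u)}d^3\kappa$. The function
$T^p_{20}$ is the analyzing power of $Dp\to p(0^\circ)X$ in the same
approximation, and $-\sqrt2\le T^p_{20}\le1/\sqrt2$. For pions at zero
angle, $T^\pi_{20}=-\sqrt2A^\pi_{YY}=\langle\gamma T^p_{20}\rangle$.

According to \cite{afa98}, $T^\pi_{20}$ in the cumulative region is
small and positive, below $0.2$. None of the nucleon DWFs tried in
\cite{ill02} reproduces this. Illarionov, Litvinenko and Lykasov
\cite{ill01} added the two-cluster quark component of
\cite{efr88,lyk93} to $U$ and $W$, and improved the description by
fitting a mixing parameter. They noted that the proton and pion
reactions involve the same deuteron properties. They left open whether
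the data indicate non-nucleon degrees of freedom or a new production
mechanism. Recent calculations of inclusive tensor observables
\cite{rec26} also use particular DWFs.

An admixture of this kind, whatever its probability and shape, changes
only $N_0$ and $N_1$. We therefore leave these functions arbitrary. The
difficulty is that $\gamma$ ranges from $-2$ to $1$, so
Eq.~(\ref{avg}) by itself does not even relate the signs of the two
analyzing powers. Let $\bar\gamma(\kappa)\le1$ be the mean of $\gamma$
over directions at fixed $\kappa$, with the weight $K$. We derive two
lower bounds on $\bar\gamma$.

Let us begin with kinematics. Put $P=D+p-\pi$ and
\begin{equation}
\delta=\frac{(Dp)-Mm-(D\pi)}{M^2}>0,\qquad
x_{\cal C}=\frac{2(p\pi)-m_\pi^2}{M^2\delta},\qquad u=2-x_{\cal C}.
\end{equation}
Here $x_{\cal C}$ is the usual cumulative variable \cite{ill02}, and
$0\le u\le1$ in the cumulative region. These definitions give
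\begin{equation}
P^2=m^2(9+4u\delta),\qquad (PD)=m^2(6+4\delta).
\label{inv}
\end{equation}
The unobserved system with momentum $P-p'$ has baryon number two, so its
mass obeys $M_X\ge M$. In the frame where $\bm\kappa$ is defined, choose
axis 3 along $\bm P$ and axis 2 along $y$. Then
\begin{equation}
M_X^2-M^2=2|\bm P|\,(\kappa_3-\kappa_0),\qquad
\kappa_0=\frac{EP_0-m^2(3+2u\delta)}{|\bm P|}.
\label{MX}
\end{equation}
The four-vector $(2E,\bm0)-D$ has non-negative energy. It is timelike in
the covariant approach and lightlike in the light-front one. Hence
$2EP_0\ge(PD)$, and by Eq.~(\ref{inv})
\begin{equation}
\kappa_0\ge\frac{2m^2\delta\,(x_{\cal C}-1)}{|\bm P|}\ge0 .
\label{k0}
\end{equation}
Thus on every sphere $\kappa={\rm const}$ the cumulative pions come from
a cap that lies within one hemisphere.

In the deuteron rest frame one can say more. There $P_0=m(3+2\delta)$ and
$\bm P^2=4m^2\delta(3+\delta-u)$. With $c=m(3+2u\delta)\le P_0$, the
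Cauchy inequality gives $EP_0\ge mc+q\sqrt{P_0^2-c^2}$. By
Eq.~(\ref{MX}), the angle $\theta$ between $\bm q$ and $\bm P$ then obeys
$\cos\theta\ge\sqrt{P_0^2-c^2}/|\bm P|$, that is,
\begin{equation}
\sin^2\theta\le\frac{2u+\delta u^2}{3-u+\delta}\le\frac{2u}{3-u}.
\label{cone}
\end{equation}
The first inequality is the limiting angle of relativistic kinematics
\cite{bk73}. The second uses $u^2\le2u/(3-u)$ for $0\le u\le1$, and
removes all dependence on the energy and the pion angle.

Since $\bm P$ lies in the production plane, $\gamma\ge1-3\sin^2\theta$.
At zero pion angle the weight is axially symmetric, and the azimuthal
mean of $\gamma$ is $1-\frac32\sin^2\theta$. We obtain the first bound,
valid in the covariant approach for {\it any} $K\ge0$:
\begin{equation}
\bar\gamma\ge\frac{4x_{\cal C}-5}{x_{\cal C}+1}\quad(\mbox{zero angle}),
\qquad
\bar\gamma\ge\frac{7x_{\cal C}-11}{x_{\cal C}+1}\quad(\mbox{any angle}).
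\label{B1}
\end{equation}
These expressions are non-negative for $x_{\cal C}\ge5/4$ and
$x_{\cal C}\ge11/7$, respectively. No averaging over $\theta$ was used.
So Eq.~(\ref{B1}) also applies to the formulas of \cite{ill01}, where
the spin axis is $\bm q$ but the argument of the waves is $k$.

To cover all $x_{\cal C}\ge1$ and the light-front approach, some
information about the elementary process is needed. Let $t=(n-\pi)^2$,
where the active nucleon $n$ has three-momentum $-\bm\kappa$. At fixed
$\kappa$ one has $t={\rm const}-2\pi_1\kappa_1-2\pi_3\kappa_3$. Let us
assume that
\begin{equation}
K=(M_X^2-M^2)^\nu\,H(M_X^2,t;\kappa)\quad\mbox{for }M_X>M,
\qquad \nu\ge0,
\label{K}
\end{equation}
where $H\ge0$ is non-decreasing in $M_X^2$ and in $t$, and convex in
$t$. In words, the yield grows with the available mass and is peaked
along the direction of the parent nucleon. Examples are $H=e^{Bt}$ with
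$B\ge0$, and positive sums of such terms. The dependence of $H$ on
$\kappa$ is arbitrary.

We also require $\pi_3\le0$, that is,
$\bm\pi\cdot\bm P=\pi_zP_z-\pi_\perp^2\le0$. Consider pions with
$\pi_z\ge0$ in the deuteron rest frame. In that frame $P_z<0$, so the
requirement holds. The pair frame moves against the beam relative to the
deuteron. Hence $\pi_z\ge0$ there too, and $P_z\le0$ is sufficient. With
laboratory components $a^\pm=a_0\pm a_z$ one has
$4E^2=(D^+)^2p'^-/(D^+-p'^+)$, so $P_z\le0$ in the pair frame means
\begin{equation}
\frac{p'^+}{P^+}+\frac{p'^-}{P^-}\le\frac{D^+}{P^+}.
\label{Pz}
\end{equation}
At zero angle the left side equals $(P^2+m^2-M_X^2)/P^2<1$, and the right
side is at least 1 if $\pi^+\ge m$. This covers all zero-angle
applications below.

First fix $\kappa$ and $\kappa_3$, and put $\kappa_1=r\cos\varphi$,
$\kappa_2=r\sin\varphi$. On this circle $M_X$ is constant and $K$ is a
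convex function of $\kappa_1$. Therefore
$g(s)=K|_{\kappa_1=s}+K|_{\kappa_1=-s}$ is non-decreasing for $s\ge0$,
and
\begin{equation}
\int_0^{2\pi}\!K\,(\kappa_1^2-\kappa_2^2)\,d\varphi
=2r^2\!\int_0^{\pi/4}\!\bigl[g(r\cos\varphi)-g(r\sin\varphi)\bigr]
\cos2\varphi\,d\varphi\ge0 .
\label{s1}
\end{equation}
Next fix $\kappa$ and $\kappa_1$, and put $\kappa_3=r\cos\psi$,
$\kappa_2=r\sin\psi$. The kernel is even in $\psi$, and by
Eq.~(\ref{k0}) it vanishes for $|\psi|>\pi/2$. On $(0,\pi/2)$ write
$K=R(\psi)\cos^\nu\psi$. The function
$R\propto(1-\kappa_0/\kappa_3)^\nu H$, continued by zero outside the
cap, is non-increasing in $\psi$, because $\kappa_0\ge0$ and
$\pi_3\le0$. Integration by parts gives
\begin{align}
\int_0^{\pi/2}\!K\,\bigl[\kappa_3^2-(\nu+1)\kappa_2^2\bigr]d\psi
&=r^2\!\int_0^{\pi/2}\!R\;d\bigl(\sin\psi\cos^{\nu+1}\psi\bigr)
\nonumber\\
&=-r^2\!\int_0^{\pi/2}\!\sin\psi\cos^{\nu+1}\psi\;dR\ge0 .
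\label{s2}
\end{align}
The area element of the sphere can be written as
$\kappa\,d\kappa_3d\varphi$ or as $\kappa\,d\kappa_1d\psi$. So the means
over the sphere satisfy
$\overline{\kappa_1^2}\ge\overline{\kappa_2^2}$ and
$\overline{\kappa_3^2}\ge(\nu+1)\overline{\kappa_2^2}$. It follows that
$\kappa^2\ge(\nu+3)\overline{\kappa_y^2}$. This is the second bound,
valid in both approaches at finite energy:
\begin{equation}
\bar\gamma\ge\frac{\nu}{\nu+3}\qquad(x_{\cal C}\ge1).
\label{B2}
\end{equation}
The constant cannot be increased. For $x_{\cal C}=1$, $H=1$ and
$\kappa\to0$ one has $\kappa_0/\kappa\to0$. Then $K\propto\cos^\nu\theta$
on a hemisphere, which gives equality. At zero angle Eq.~(\ref{B2}) also
holds when the argument is $k$ and the spin axis is $\bm q$. Indeed,
$q_y=k_y$ and $q_3\ge k_3>0$, so this change of axis can only increase
$\gamma$.

Let $\gamma_0\ge0$ denote whichever of the bounds (\ref{B1}),
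(\ref{B2}) applies. Suppose that $T^p_{20}\le-\tau\le0$ for the allowed
momenta below some $k_m$, and let $\varepsilon$ be the fraction of pions
that come from larger momenta. There we use only
$\bar\gamma T^p_{20}\le1/\sqrt2$. Equation~(\ref{avg}) gives, for every
DWF,
\begin{equation}
-\sqrt2\,A^\pi_{YY}\;\le\;-(1-\varepsilon)\,\gamma_0\,\tau
+\frac{\varepsilon}{\sqrt2},
\label{main}
\end{equation}
where the left side is $T^\pi_{20}$ at zero angle. In particular, the
integration over the spectator cannot reverse the sign of the analyzing
power. A negative $A^\pi_{YY}$ requires
$\varepsilon\ge2|A^\pi_{YY}|$. With no proton input ($\varepsilon=1$) one
still has $A^\pi_{YY}\ge-1/2$, also at nonzero angles. By contrast, when
the spectator is detected, tensor asymmetries can fill the whole
interval $[-2,1]$ \cite{cw26}.

Let us now ask what the pion data alone require. Take any $\Phi^{(u)}$,
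with or without a non-nucleon term. Above some $k_1$ put
\begin{equation}
\widetilde U=\sqrt{\Phi^{(u)}}\cos\vartheta,\qquad
\widetilde W=\sqrt{\Phi^{(u)}}\sin\vartheta,\qquad \tan\vartheta=-0.1,
\label{rot}
\end{equation}
and join $\vartheta$ smoothly to its usual value at smaller momenta. All
unpolarized spectra are unchanged, and $T^p_{20}=0.191$ for $k\ge k_1$.
Whenever momenta below $k_1$ are kinematically excluded,
\begin{equation}
0.19\,\gamma_0\le T^\pi_{20}<0.2 .
\label{band}
\end{equation}
For $k_1=0.2$~GeV/$c$ and a 9~GeV/$c$ beam ($\delta\simeq1.7$),
Eq.~(\ref{k0}) shows that this covers $x_{\cal C}\ge1.35$. Thus
$T^\pi_{20}$ can be kept in the observed range throughout this region
for any non-nucleon probability, including zero. Agreement with these
data does not by itself measure that probability.

The function (\ref{rot}), however, has the wrong sign for protons. The
measured $T^p_{20}$ stays negative up to $k_m\simeq1$~GeV/$c$. It is about
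$-0.8$ near $k=0.3$~GeV/$c$ and approaches roughly $-0.3$ at the upper
end \cite{prot}. By Eq.~(\ref{main}), a DWF that describes these data can
give a positive $T^\pi_{20}$ only through the unmeasured region $k>k_m$.

Let us bound this contribution in the light-front variables. We take a
9~GeV/$c$ beam and 3.6~GeV/$c$ pions at zero angle, which is within the
range of \cite{afa98}. Then $x_{\cal C}=1.10$, $P^2=13.464$~GeV$^2$ and
$b\equiv2P^+/D^+=1.3113$. In the pair frame $P_0-|\bm P|=bE$ and
$P_0+|\bm P|=P^2/(bE)$. In GeV units, with $m=0.938$, Eq.~(\ref{MX})
becomes
\begin{equation}
\begin{gathered}
M_X^2-M^2=G\cos\theta-F,\\
G=\frac kE\,(9.114-1.3113\,k^2),\qquad F=0.5968+1.3113\,k^2 .
\end{gathered}
\label{GF}
\end{equation}
Put $L=G-F$, which is negative for $k\ge1.74$. After integration over the
cap, the weight in Eq.~(\ref{avg}) is proportional to
\begin{equation}
\chi(k)\,L^\nu\,\frac LG\,\frac{dk}{k^2},\qquad
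\chi=k^4\,\Phi^{(u)}\,\overline H,
\label{wk}
\end{equation}
where $\overline H$ is the mean of $H$ over the cap with the weight
$(M_X^2-M^2)^\nu$. Let us assume that
\begin{equation}
\sup_{k>1}\chi\;\le\;\chi_*\equiv\inf_{0.2\le k\le1}\chi .
\label{tail}
\end{equation}
This holds, in particular, if $\Phi^{(u)}\overline H$ falls at least as
fast as $k^{-4}$, the law for a zero-range force. Nothing is assumed
about the spin structure above 1~GeV/$c$.

Let $I_{\rm in}$ and $I_{\rm out}$ be the integrals of $L^\nu(L/G)/k^2$
over $0.2<k<1$ and over the allowed $k>1$. If $T^p_{20}\le0$ for $k<0.2$
and $T^p_{20}\le-\tau$ for $0.2\le k\le1$, then
Eqs.~(\ref{avg}), (\ref{B2}) give
\begin{equation}
T^\pi_{20}\le C\chi_*\left[-\frac{\nu\,\tau}{\nu+3}\,I_{\rm in}
+\frac{I_{\rm out}}{\sqrt2}\right],
\label{num}
\end{equation}
where $C>0$ is a normalization constant. Substitution in Eq.~(\ref{GF})
gives the following values.
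\begin{center}
\begin{tabular}{c|cccccc}
$k$   & 0.2 & 0.3 & 0.4 & 0.5 & 0.6 & 0.7\\ \hline
$L$   & 1.240 & 2.026 & 2.686 & 3.208 & 3.588 & 3.827\\
$L/G$ & 0.656 & 0.739 & 0.769 & 0.776 & 0.770 & 0.755\\[3mm]
$k$   & 1.0 & 1.1 & 1.2 & 1.3 & 1.4 & 1.6\\ \hline
$L$   & 3.783 & 3.544 & 3.208 & 2.781 & 2.269 & 1.013\\
$L/G$ & 0.665 & 0.619 & 0.563 & 0.497 & 0.417 & 0.204
\end{tabular}
\end{center}
The function $G=P^2k/(bE)-bkE$ is concave and $F$ is convex. Hence the
set where $L$, or $L/G$, exceeds a given positive value is an interval.
Between neighbouring points of the table each of these functions is
therefore at least its smaller end value. Beyond $k=1$ both decrease,
because they are larger at $k=0.7$ than at $k=1$. Using the end values on
each step, and integrating $k^{-2}$ exactly, we find
\begin{equation}
\begin{array}{c|ccc}
\nu & 2 & 3 & 4\\ \hline
I_{\rm in}\ge & 16.0 & 46.8 & 148\\
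I_{\rm out}\le & 2.25 & 7.6 & 26.3\\
(\nu+3)I_{\rm out}/(\sqrt2\,\nu I_{\rm in})\le & 0.249 & 0.230 & 0.220
\end{array}
\end{equation}
For all three threshold powers, $\tau\ge0.25$ makes the bracket in
Eq.~(\ref{num}) negative. The proton data \cite{prot} indicate such a
value of $\tau$. Thus $T^\pi_{20}<0$ at this point, even if $T^p_{20}$
jumps to its largest possible value immediately above 1~GeV/$c$.

At a lower energy the assumption (\ref{tail}) is not needed. Let
$\pi^+\ge m$ at zero angle. Then $(P-p')^+<D^+$, and $M_X\ge M$ implies
$(P-p')^->D^-$. Since $P^-<D^-+m$, this gives $p'^-<m$. If a sphere
$k={\rm const}$ contains allowed points, then the centre of its cap is
allowed. At the centre $p'^+=(1-k/E)D^+/2$ and $p'^+p'^-=m^2$. Therefore
\begin{equation}
\frac kE<1-\frac{2m}{D^+}.
\end{equation}
For a 3.2~GeV/$c$ beam all forward cumulative pions have $\pi^+>m$, and
this inequality gives $k<1$~GeV/$c$. Then $\varepsilon=0$, and
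Eq.~(\ref{main}) becomes $T^\pi_{20}\le-\gamma_0\tau$. This prediction
involves only momenta already covered by the proton measurements.

The scope of these statements is set by Eq.~(\ref{rho}). It does not
include a deuteron vertex whose spin structure depends on a second
direction, for which there is evidence in breakup at large transverse
momenta \cite{lad04}. Nor does it include pions emitted by a
$\Delta\Delta$ component \cite{kob98}, or secondary interactions. The
latter are known to affect the proton channel \cite{lyk93}, so the
conflict found above does not tell in which of the two reactions the
impulse approximation fails. The comparison at 9~GeV/$c$ is conditional
on Eqs.~(\ref{K}), (\ref{tail}). It uses the reported signs and
approximate sizes of the data and is not a statistical fit.

In summary, the comparison of individual wave functions with the data
has been replaced by the inequality (\ref{main}), which holds for all
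distributions $N_0,N_1\ge0$. Its coefficient is fixed by kinematics
alone, Eq.~(\ref{B1}), or by the threshold power of the elementary
spectrum, Eq.~(\ref{B2}). A small positive $T^\pi_{20}$ at large
$x_{\cal C}$ can be obtained for any non-nucleon probability,
Eq.~(\ref{band}).

Under the stated conditions, no choice of the probability, shape or
mixing parameter of a non-nucleon admixture to the ${\cal S}$- and
${\cal D}$-waves describes the signs of $T_{20}$ for protons and pions
together. Of the two possibilities raised in \cite{ill01}, such an
admixture alone is therefore insufficient. A contribution beyond the
spectator formula (\ref{rho}) is required in at least one of the two
reactions.

\end{document}
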